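\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\an}{{\rm an}}
\newcommand{\dm}{{\rm dm}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ddr}{{\rm d}_{\rm dR}}
\newcommand{\id}{{\rm id}}
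\newcommand{\ti}{\tilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short construction of the derived manifold of a $-2$-shifted symplectic derived scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borisov and Joyce showed that the complex analytic topological space $X_\an$ of a separated $-2$-shifted symplectic derived $\C$-scheme underlies a derived smooth manifold, unique up to bordism. We give a short proof. We first embed a compact piece of $X_\an$ in Euclidean space, and then build a vector bundle with a section around it, one chart at a time. No homotopy atlases, stratifications or Darboux charts are needed, and for a single space the $2$-form need not be closed.

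The construction works in families. We also treat families whose symplectic form is not locally exact, where the original argument is known to fail.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper is about passing from {\it $-2$-shifted symplectic derived\/ $\C$-schemes\/} \cite{PTVV}, such as moduli spaces of sheaves on Calabi--Yau 4-folds, to {\it derived smooth manifolds}, which have virtual classes. By a derived manifold we mean a d-manifold \cite{Joyc1,Joyc2}. Our construction also gives an m-Kuranishi space \cite{Joyc3}, and derived manifolds in the senses of \cite{BoNo,Spiv}.

We give a new proof of the main theorem of Borisov and Joyce \cite[Th.~1.1]{BoJo}, in the following form.

\begin{thm}
\label{main}
Let\/ $(\bX,\omega^*)$ be a $-2$-shifted symplectic derived\/ $\C$-scheme of complex virtual dimension $n,$ with\/ $X=t_0(\bX)$ separated and\/ $X_\an$ second countable.
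\begin{itemize}
\item[\bf(a)] $X_\an$ underlies a derived manifold\/ $\bX_\dm$ of real virtual dimension $n$. Its tangent space at\/ $x$ is $H^0(\bT_\bX|_x),$ and its obstruction space is the quotient of\/ $H^1(\bT_\bX|_x)$ by a maximal negative definite subspace for $\Re\omega^0$. If\/ $X_\an$ is compact, $\bX_\dm$ is the zero locus of a section of a vector bundle on an open subset of\/ $\R^N$.
\item[\bf(b)] Orientations of\/ $(\bX,\omega^*)$ are in natural bijection with orientations of\/ $\bX_\dm$.
\item[\bf(c)] Any two outcomes of the construction are joined by a bordism with topological space $X_\an\times[0,1],$ compatibly with\/ {\bf(b)}.
\item[\bf(d)] Suppose instead that\/ $(\bpi:\bX\to Z,\omega^*)$ is $-2$-shifted symplectic of virtual dimension $n$ relative to a smooth affine $\C$-scheme $Z$ of pure dimension $k$. Then $X_\an\to Z_\an$ underlies a morphism of derived manifolds $\bpi_\dm:\bX_\dm\to Z_\an,$ with\/ $\bX_\dm$ of virtual dimension $n+2k,$ and\/ {\bf(b)},{\bf(c)} hold over $Z_\an$.

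The fibre of\/ $\bpi_\dm$ over $z$ is joined by a bordism as in {\bf(c)} to a derived manifold associated to $\bX^z=\bpi^{-1}(z)$ in {\bf(a)}. If\/ $\omega^*$ is locally exact, the fibre is itself such a derived manifold.
\end{itemize}
\end{thm}

\begin{cor}
\label{cor}
If\/ $(\bX,\omega^*)$ is proper and oriented, it has well-defined virtual classes in the bordism group $B_n(*)$ and in $H_n(X_\an;\Z),$ equal to those of\/ {\rm\cite{BoJo}}. For a proper, oriented family as in {\bf(d)} with\/ $Z$ connected, the classes of the fibres in $B_n(*)$ and in $H_n(X_\an;\Z)$ do not depend on $z$.
\end{cor}

The local picture is due to Borisov and Joyce, following ideas of Donaldson and Thomas \cite{DoTh}. Locally $X$ is cut out by a section of a bundle $E$ with a quadratic form $Q$, and one divides $E$ by a suitable real subbundle of half the rank. The difficulty is to make these quotients agree. In \cite[\S\S4--6]{BoJo} this is done by constructing a strictly commutative system of cdgas on all multiple intersections of a cover, and then choosing subbundles by nested inductions over strata and intersections.

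We never compare three charts at once. We define {\it real charts}, whose ambient space is an open set in $\R^N$, so that gluing two of them is just gluing two vector bundles. The proof then rests on three observations.
\begin{itemize}
\item By Hadamard's lemma, {\it every\/} real chart is a quotient of any given local model by a subbundle $P$, over the whole of their overlap (Proposition \ref{quot}).
\item Such a $P$ is maximal negative definite for $\Re Q-\lambda|Q(\rd s,-)|^2$ when $\lambda\gg0$. So it is a graph, and extends by a cut-off function (\S\ref{s42}).
\item The quotient has no extra zeros, by the \L ojasiewicz inequality (Proposition \ref{zeros}). This does not use closedness of the form, and so answers the question in \cite[Rem.~3.9]{BoJo}.
\end{itemize}
For (a)--(c), all we take from derived algebraic geometry is the obstruction theory of $X$ with its pairing. We also use Joyce's general theorem turning charts into a derived manifold, as Borisov and Joyce do; when $X_\an$ is compact there is only one chart. No result of \cite{BoJo} is used in proving Theorem \ref{main}.

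The closest earlier work is by Oh and Thomas \cite{OhTh2}. For projective $X$ they develop a theory of complex Kuranishi structures, obtain a global approximate Darboux chart, and use it to compare the Borisov--Joyce class with their algebraic class \cite{OhTh1}. The idea of gluing local equations smoothly inside one ambient space, guided by the obstruction theory, is found there; see also Siebert \cite{Sieb}, and the embedding theorems of \cite{Joyc2,Spiv}. Our Lemma \ref{charts} is a local, elementary form of results in \cite{OhTh1,OhTh2}. The large multiple $\lambda$ is Finsler's classical trick \cite{Fins}. Borisov, Katzarkov, Sheshmani and Yau \cite{BKSY} study the construction through Lagrangian distributions, and Karpov \cite{Karp} extends the method of \cite{BoJo} to derived analytic spaces.

Part (d) needs comment. Park \cite{Park} observed that the relative construction in \cite{BoJo} fails for non-exact forms, and Karpov \cite{Karp}, who notes that the argument for \cite[Th.~3.22]{BoJo} is incorrect, assumes local exactness. To prove (d) without that assumption we modify the construction on the offending components, in \S\ref{s35}. There the fibres are correct only up to bordism. Example \ref{counter} shows that this is unavoidable: the sharper statement \cite[Th.~3.24(iii)]{BoJo} is incompatible with (b).

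Section \ref{s2} fixes notation. Section \ref{s3} contains the construction and the shorter proofs, and \S\S\ref{s4}--\ref{s5} the remaining proofs. A reader interested only in (a)--(c) can take $Z$ to be a point, and omit \S\ref{s35} and \S\ref{s53}.

\section{Background material}
\label{s2}

Throughout, $Z$ is a smooth affine $\C$-scheme of pure dimension $k$. All maps are over $Z$, and {\it $\rd$ denotes differentiation along the fibres over $Z$}.

\subsection{Models and derived manifolds}
\label{s21}

\begin{dfn}
A {\it model\/} $(V,E,s)$ is a manifold $V$ with a submersion to $Z_\an$, a real vector bundle $E\to V$, and a smooth section $s$. A {\it morphism\/} $(\phi,\hat\phi):(V,E,s)\to(V',E',s')$ is a smooth map $\phi:V\to V'$ and a bundle map $\hat\phi:E\to\phi^*E'$ with $\hat\phi(s)=\phi^*s'$. At each zero of $s$ it induces maps $\Ker\rd s\to\Ker\rd s'$ and $\Coker\rd s\to\Coker\rd s'$. If these are all isomorphisms we call it a {\it coordinate change}.

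A function is $O(s)$ if it lies locally in the ideal generated by the components of $s$. Hadamard's lemma says that if $\phi_1=\phi_2+O(s)$ in coordinates, then $g\circ\phi_1=g\circ\phi_2+O(s)$ for every smooth $g$.
\end{dfn}

Each model defines a derived manifold over $Z_\an$, its zero locus. We quote the following from \cite[Th.~4.16, \S4.8]{Joyc1} and \cite[\S7.6]{Joyc2}. It holds with any manifold in place of $Z_\an$. For the other kinds of derived manifold, use \cite[Th.~4.67]{Joyc3} and \cite{Bori,BoNo}.

\begin{thm}
\label{joyce}
Let\/ $S_1\subseteq S_2\subseteq\cdots$ be an open cover of a Hausdorff, second countable space $Y$. Suppose given models $M_j=(W_j,G_j,\sigma_j)$ with\/ $\sigma_j^{-1}(0)=S_j$ and\/ $\dim W_j-\rank G_j=d,$ and coordinate changes $M_j\to M_{j+1},$ defined near $S_j$ and inducing the inclusions.

Then $Y$ underlies a derived manifold\/ $\bY\to Z_\an$ of virtual dimension $d,$ with equivalences from the zero locus of\/ $M_j$ to $\bY|_{S_j}$ which\/ $2$-commute with the coordinate changes. This determines $\bY$ up to equivalence. Orientations of\/ $\bY$ are compatible orientations of the line bundles $(\det T^*W_j\otimes\det G_j)|_{S_j}$.

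If\/ $Z'\to Z_\an$ is a smooth map from a manifold with boundary, then $\bY\times_{Z_\an}Z'$ is obtained by pulling back the models, and has boundary $\bY\times_{Z_\an}\partial Z'$.
\end{thm}

By uniqueness, $\bY$ is unchanged if we pass to a subsequence, shrink the $S_j$ so that they still cover, or map the sequence to another one by coordinate changes which commute with the given ones.

\subsection{Presymplectic families and complex charts}
\label{s22}

From now on $\bpi:\bX\to Z$ is a locally finitely presented derived scheme of relative virtual dimension $n$, with $X=t_0(\bX)$ separated and $X_\an$ second countable, and $\omega^0\in H^{-2}(\Lambda^2\bL_{\bX/Z})$ is nondegenerate. Closedness plays no part until Theorem \ref{fibres}.

Put $\bE=\bL_{\bX/Z}|_X$. This is a perfect complex, and $\omega^0$ gives $\bE^\vee\simeq\bE[-2]$. The natural map $\bE\to\bL_{X/Z}$ is bijective on $H^0$ and surjective on $H^{-1}$, by \cite[Prop.~1.2]{STV}. For $x\in X_\an$ write $T_x=H^0(\bE^\vee|_x)$ and $O_x=H^1(\bE^\vee|_x)$. Then $\omega^0$ gives a nondegenerate complex quadratic form $Q_x$ on $O_x$, and
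\begin{equation}
\label{vdim}
n=2\dim_\C T_x-\dim_\C O_x.
\end{equation}

\begin{dfn}
A {\it complex chart\/} $(V,E,s)$ consists of a smooth affine $Z$-scheme $V$, an algebraic vector bundle $E$, and a section $s$ whose zero scheme, with ideal $\cI$, is an open subscheme $X'\subseteq X$. It comes with an identification of $\bE|_{X'}$ with a complex of vector bundles $[\cdots\to E^*\to\Omega_{V/Z}]|_{X'}$, such that the map to
\[
\tau_{\ge-1}\bL_{X'/Z}=\bigl[\cI/\cI^2\to\Omega_{V/Z}|_{X'}\bigr]
\]
is represented by the chain map $(s,\id)$. So $T_y=\Ker\rd s|_y$ and $O_y\subseteq\Coker\rd s|_y$ for $y\in X'_\an$. We also regard $(V,E,s)$ as a model, by taking $\C$-points.

For example, suppose an open part of $\bX$ is the spectrum of a cdga $A$, with $A^0$ smooth over $Z$, and $A$ free over $A^0$ on finitely many generators in each negative degree. Then $V=\Spec A^0$ and the differential $A^{-1}\to A^0$ give a complex chart.
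\end{dfn}

The next lemma is routine homological algebra, and is proved in \S\ref{s51}.

\begin{lem}
\label{charts}
{\bf(a)} Each\/ $x\in X_\an$ lies in a complex chart with\/ $E$ trivial and\/ $\rd s|_x=0,$ with a nondegenerate quadratic form $Q$ on $E,$ such that\/ $(\bE^\vee,\omega^0)|_{X'}$ is the self-dual complex
\begin{equation}
\label{selfdual}
T_{V/Z}\xrightarrow{\ \rd s\ }E\xrightarrow{\ Q(\rd s,-)\ }T^*_{V/Z},
\end{equation}
and\/ $q=Q(s,s)$ satisfies $\rd q\in\cI^2\Omega_{V/Z}$. We call this a {\bf minimal chart} at\/ $x$.

\noindent{\bf(b)} Given two complex charts containing $x,$ there is a holomorphic morphism near $x$ from the first to the second, which induces the identity on the analytic space $X$ and on each\/ $O_y$.
\end{lem}

In a minimal chart, $I_y=\Im\rd s|_y$ is isotropic, and $(O_y,Q_y)=(I_y^\perp/I_y,Q)$.

\begin{dfn}
The sheaf $C^\infty_X$ of {\it smooth functions\/} on $X_\an$ is given in a complex chart by smooth real functions on $V$ modulo $O(s)$. Two holomorphic maps between charts which extend the identity of $X$ differ by $O(s)$, so this is well defined by Hadamard's lemma. Bump functions in charts give partitions of unity.

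Write $\R^N_Z=Z_\an\times\R^N$. For $S\subseteq X_\an$ open, a {\it smooth map\/} $f:S\to\R^N_Z$ is an element of $C^\infty_X(S)^N$. It is represented locally by smooth maps $V\to\R^N_Z$, unique up to $O(s)$, and has derivatives $\rd f_x:T_x\to\R^N$. We call $f$ an {\it embedding\/} if it is a homeomorphism onto its image and every $\rd f_x$ is injective. We then identify $S$ with $f(S)$. As usual, a local embedding which is injective on a compact set is an embedding near that set.
\end{dfn}

\subsection{Orientations}
\label{s23}

A {\it $\C$-orientation\/} of a nondegenerate complex quadratic space $(H,Q)$ is an orthonormal basis up to ${\rm SO}(H)$. If $P\subset H$ is a maximal negative definite subspace for $\Re Q$, an orthonormal basis projects to a real basis of $H/P$. So $\C$-orientations of $H$ correspond to orientations of $H/P$. If $H=I\oplus I'$ with $I,I'$ isotropic, then $I\cong H/P$, and the complex orientation of $I$ defines the {\it standard\/} $\C$-orientation of $H$. It does not depend on $P$, as the possible $P$ form a connected set.

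Following \cite[Defs.~2.12, 3.25]{BoJo}, an {\it orientation\/} of $\bX/Z$ is an isomorphism $\det\bE\to\cO_X$ whose square is the isomorphism given by $\omega^0$. These are the sections of an \'etale double cover of $X$, or equivalently its continuous sections over $X_\an$.

For a self-dual complex $T\to E\to T^*$ of rank $n$, cancelling $\det T$ with $\det T^*$ identifies its orientations with $\C$-orientations of $E$. Conventions for determinants affect this only by a sign depending on $\rank T$. We fix these signs, by induction on $\rank T$, so that adding the acyclic complex $\C\to\C\oplus\C\to\C$ adds the standard $\C$-orientation of $\C\oplus\C$. A self-dual complex of vector spaces is the sum of its cohomology and copies of this acyclic complex. Hence:
\begin{itemize}
\item[$(*)$] An orientation of $\bX/Z$ at $y$ is a $\C$-orientation of $O_y$. In a minimal chart, an orientation of $\bX/Z$ is a continuous $\C$-orientation of $E$ along $X_\an$. In an orthogonal splitting $E_y=O_y\oplus(I_y\oplus I')$, the second is the sum of the first and the standard $\C$-orientation.
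\end{itemize}

\section{The main results}
\label{s3}

We define real charts in \S\ref{s31}, and describe them locally in \S\ref{s32}. In \S\S\ref{s33}--\ref{s34} we prove Theorem \ref{main} for `isotropic' families, which include all those with $Z$ a point. Section \ref{s35} deals with the other families.

\subsection{Real charts}
\label{s31}

\begin{dfn}
\label{real}
A {\it real chart\/} on an open set $S\subseteq X_\an$ is $R=(W,G,\sigma,f,\kappa)$, where $(W,G,\sigma)$ is a model with $W$ open in some $\R^N_Z$, and $f:S\to W$ is an embedding with image in $\sigma^{-1}(0)$, and $\kappa_x:O_x\to\Coker\rd\sigma|_x$ is a real linear map for each $x\in S$, such that:
\begin{itemize}
\item[(i)] Near each point of $S$, both $f$ and $\kappa$ are induced by a morphism of models from an open subset of a complex chart to $(W,G,\sigma)$.
\item[(ii)] Each $\rd f_x:T_x\to\Ker\rd\sigma|_x$ is bijective. Each $\kappa_x$ is surjective, and its kernel is a maximal negative definite subspace for $\Re Q_x$.
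\end{itemize}
By (ii) and \eqref{vdim}, $\dim W-\rank G=n+2k$. The {\it stabilizations\/} of $R$ are the real charts $(W\times\R^p,G\oplus\R^p,(\sigma,\xi),(f,0),\kappa)$, where $\xi$ is the coordinate on $\R^p$.

For $C\subseteq X_\an$ compact, a real chart {\it near\/} $C$ is one with $C\subseteq S$, and we allow ourselves to shrink $W$ around $C$. Given two of these with the same $N$ and $f$, an {\it isomorphism near\/} $C$ is an isomorphism $G\to G'$ on a neighbourhood of $C$ in $\R^N_Z$ taking $\sigma,\kappa$ to $\sigma',\kappa'$.

Real charts can be {\it glued}. Suppose $R_1,R_2$ are real charts near $C_1,C_2$, isomorphic on an open neighbourhood $W_{12}$ of $C_1\cap C_2$, and $f_1\cup f_2$ is injective on $C_1\cup C_2$. The compact sets $f_i(C_i)\setminus W_{12}$ are disjoint, so we can shrink $W_1,W_2$ until $W_1\cap W_2\subseteq W_{12}$. Gluing $G_1$ to $G_2$ then gives a real chart near $C_1\cup C_2$.
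\end{dfn}

Both existence and uniqueness will come from the next theorem, proved in \S\ref{s4}.

\begin{thm}
\label{extend}
Let\/ $C\subseteq C'\subseteq X_\an$ be compact, and\/ $R$ a real chart near $C$. Then some stabilization of\/ $R$ extends to a real chart near $C'$. We allow $C=\emptyset$.
\end{thm}

\begin{dfn}
A {\it real structure\/} $\cR$ on $\bX/Z$ consists of compact sets $C_1,C_2,\ldots$ covering $X_\an$, each contained in the interior of the next, real charts $R_j$ near $C_j$, and isomorphisms near $C_j$ from a stabilization of $R_j$ to $R_{j+1}$.

Real structures exist, by Theorem \ref{extend} and induction, as $X_\an$ is locally compact, Hausdorff and second countable. If $X_\an$ is compact, one real chart is enough.
\end{dfn}

\subsection{Real charts and negative subbundles}
\label{s32}

\begin{dfn}
\label{box}
Let $f:S\to\R^N_Z$ be an embedding, and $x\in S$. Choose a minimal chart $(V,E,s,Q)$ at $x$, a map $\phi$ representing $f$ near $x$ in $V$, and a complement $L$ to $\rd f_x(T_x)$ in $\R^N$. As $T_x=T_{V/Z}|_x$, the map $(v,l)\mapsto\phi(v)+l$ identifies a neighbourhood of $(x,0)$ in $V\times L$ with an open set $U\subseteq\R^N_Z$. On $U$ define a bundle, a section and a real quadratic form by
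\[
\ti E=E\oplus L,\qquad\ti s(v,l)=(s(v),l),\qquad B=\Re Q\oplus0.
\]
Since $f$ is an embedding, we can shrink $U$ so that $\ti s^{-1}(0)=S\cap U$. We call $(U,\ti E,\ti s)$ a {\it box\/} at $x$. For $y\in S\cap U$ put
\[
\ti I_y=\Im\rd\ti s|_y=I_y\oplus L,\qquad\ti K_y=I_y^\perp\oplus L,
\]
so that $\Ker\rd\ti s|_y=T_y$ and $\ti K_y/\ti I_y=O_y$.

Let $r=\rank_\C E$. Call a real subbundle $P$ of $\ti E$, defined on an open subset of $U$, {\it negative\/} if it has rank $r$, and $B$ is negative definite on $P_y\cap\ti K_y$ for all $y\in S$ in its domain.
\end{dfn}

\begin{prop}
\label{quot}
In the situation of Definition\/ {\rm\ref{box},} let\/ $C\subseteq S\cap U$ be compact.
\begin{itemize}
\item[\bf(a)] Let\/ $P\subseteq\ti E$ be a subbundle near $C$. Then $\ti E/P,$ with the section induced by $\ti s$ and the natural maps $\kappa_y:\ti K_y/\ti I_y\to\ti E_y/(\ti I_y+P_y),$ is a real chart if and only if\/ $P$ is negative.
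\item[\bf(b)] Every real chart near $C$ with embedding $f$ is isomorphic to one of these.
\end{itemize}
\end{prop}

\begin{proof}
(a) Definition \ref{real}(i) always holds, using $v\mapsto(v,0)$ and $E\to\ti E/P$. Dropping the subscript $y$, condition (ii) says that $P\cap\ti I=0$, that $P+\ti K=\ti E$, and that $P\cap\ti K$ maps onto a maximal negative definite subspace of $O$. Let $i=\dim_\R I$. Then $\ti K$ has codimension $i$, and maximal negative definite subspaces of $O$ have dimension $r-i$. So (ii) implies that $B$ is negative definite on $P\cap\ti K$ and $\dim P=(r-i)+i=r$.

Conversely, let $P$ be negative. As $B$ vanishes on $\ti I$, we have $P\cap\ti I=0$. So $P\cap\ti K$ embeds in $O$ as a negative definite subspace, and has dimension at most $r-i$. It also has dimension at least $r-i$, with equality only if $P+\ti K=\ti E$. This gives (ii).

(b) Let $(W,G,\sigma,f,\kappa)$ be the real chart. We claim there is a bundle map $p:\ti E\to G$ near $C$ such that
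\begin{equation}
\label{peq}
p(\ti s)=\sigma,\qquad\text{and $p$ induces $\kappa_y$ on $\ti K_y/\ti I_y$ for all $y\in S$ near $C$.}
\end{equation}
These conditions are affine in $p$. So by a partition of unity, it is enough to find $p$ near one point $y\in C$.

Compose the projection $(U,\ti E,\ti s)\to(V,E,s)$, a morphism from Lemma \ref{charts}(b), and the morphism in Definition \ref{real}(i). This gives $(\psi,\hat\psi):(U,\ti E,\ti s)\to(W,G,\sigma)$ near $y$, inducing $f$ and $\kappa$. Then $\psi(v,l)=\phi(v)+O(s)$, so as maps to $\R^N_Z$ we have $w-\psi(w)=\Lambda(w)\ti s(w)$ for some smooth $\Lambda:\ti E\to\R^N$. Trivialize $G$ near $y$. Then
\[
\sigma(w)-\sigma(\psi(w))=J(w)\Lambda(w)\ti s(w),\qquad J(w)=\int_0^1\rd\sigma|_{(1-t)\psi(w)+tw}\,dt.
\]
So $p=\hat\psi+J\Lambda$ has $p(\ti s)=\sigma$. On $S$ we have $J=\rd\sigma$, so $p$ and $\hat\psi$ induce the same map to $\Coker\rd\sigma$. This proves the claim.

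At $y\in C$ the image of $p$ contains $\Im\rd\sigma=p(\ti I_y)$, and $\kappa_y$ is surjective. So $p$ is surjective near $C$, and identifies the real chart with $\ti E/\Ker p$.
\end{proof}

\subsection{Constructing the derived manifold}
\label{s33}

We must check that $\sigma$ has no zeros near $S$ other than $S$ itself. Take a box at $x\in S$, and write $G=\ti E/P$ near $x$, by Proposition \ref{quot}. Since $\rd s|_x=0$ we have $\ti K_x=\ti E_x$, so $B$ is negative definite on $P$ near $x$. Also $\sigma=0$ means that $\ti s\in P$, and $B(\ti s)=\Re q$. So there is $c>0$ such that, near $x$,
\begin{equation}
\label{ineq}
\sigma=0\quad\Longrightarrow\quad\Re q\le-c\,|\ti s|^2.
\end{equation}

\begin{dfn}
\label{iso}
Call $\bX/Z$ {\it isotropic at\/} $x$ if $q=o(|s|^2)$ as $v\to x$, in a minimal chart at $x$, and {\it isotropic\/} if this holds for all $x$. This is a set-theoretic form of the isotropy of the normal cone in \cite{KiPa,OhTh1}.

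Let $(V',E',s')$ be any complex chart containing $x$, and $Q'$ any quadratic form on $E'$ which induces $Q_x$ on $O_x$. Take $(\phi,\hat\phi):(V,E,s)\to(V',E',s')$ from Lemma \ref{charts}(b). As $E_x=O_x$, the form $Q-\hat\phi^*Q'$ vanishes at $x$. Hence
\begin{equation}
\label{qq}
q=\phi^*\bigl(Q'(s',s')\bigr)+o(|s|^2),\qquad\phi^*s'=O(s).
\end{equation}
In particular, isotropy does not depend on the minimal chart.
\end{dfn}

\begin{prop}
\label{zeros}
{\bf(a)} If\/ $Z$ is a point, then $\bX$ is isotropic.

\noindent{\bf(b)} If\/ $\bX/Z$ is isotropic, then $S$ is open in $\sigma^{-1}(0)$ in every real chart.
\end{prop}

\begin{proof}
The \L ojasiewicz gradient inequality \cite[Prop.~6.8]{BiMi} says that if $g$ is real analytic with $g(x)=0$, then $|g|^\theta\le M|\nabla g|$ near $x$, for some $M$ and $0<\theta<1$. Take $g=\Re q$ or $\Im q$. When $Z$ is a point, Lemma \ref{charts}(a) gives $|\nabla g|\le M'|s|^2$. So $|g|\le MM'|g|^{1-\theta}|s|^2=o(|s|^2)$, proving (a). For (b), isotropy and \eqref{ineq} force $\ti s=0$ at all zeros of $\sigma$ near $x$.
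\end{proof}

\begin{thm}
\label{exist}
If\/ $\bX/Z$ is isotropic, each real structure makes $X_\an$ into a derived manifold\/ $\bX_\dm\to Z_\an$ of virtual dimension $n+2k$. Its fibre over $z$ is the derived manifold of a real structure on $\bX^z$.
\end{thm}

\begin{proof}
By Proposition \ref{zeros}(b) we can shrink each $W_j$ so that $\sigma_j^{-1}(0)$ is the interior of $C_j$. The inclusion of a model into its stabilization at $\xi=0$ is a coordinate change. So we have coordinate changes $R_j\to R_{j+1}$, and Theorem \ref{joyce} gives $\bX_\dm$. By base change for cotangent complexes, complex charts of $\bX/Z$ restrict over $z$ to complex charts of $\bX^z$. Hence real structures restrict to real structures, which proves the last part.
\end{proof}

\subsection{Orientations and bordisms}
\label{s34}

Let $R$ be a real chart and $x\in S$. By \S\ref{s23}, an orientation of $\bX/Z$ at $x$ orients $\Coker\rd\sigma|_x=O_x/\Ker\kappa_x$. Also $\Im\rd\sigma|_x\cong\R^N/T_x$ is oriented, as $T_x$ is complex. Writing $G_x\cong\Coker\rd\sigma|_x\oplus\Im\rd\sigma|_x$, we get a bijection
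\begin{equation}
\label{orient}
\{\text{orientations of $\bX/Z$ at $x$}\}\cong\{\text{orientations of }G_x\}.
\end{equation}
This is the pointwise rule of \cite[\S6.3]{BoJo}. The next proposition is proved in \S\ref{s52}.

\begin{prop}
\label{orprop}
The bijections \eqref{orient} are continuous in $x$. In Theorem\/ {\rm\ref{exist}} they identify orientations of\/ $\bX/Z$ with orientations of\/ $\bX_\dm,$ compatibly with restriction to fibres.
\end{prop}

\begin{prop}
\label{bord}
Let\/ $\cR^0,\cR^1$ be real structures on $\bX/Z$. Then the product family $\bX\times\bA^1\to Z\times\bA^1$ has a real structure which restricts over $0,1\in\bA^1$ to $\cR^0,\cR^1,$ up to reindexing, shrinking and stabilization.

Hence, if\/ $\bX/Z$ is isotropic, the derived manifolds of\/ $\cR^0,\cR^1$ are joined by a bordism over $Z_\an$ with topological space $X_\an\times[0,1],$ which is an oriented bordism if\/ $\bX/Z$ is oriented.
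\end{prop}

\begin{proof}
After reindexing and shrinking $\cR^1$, both structures use the same sets $C_j$. Let $\Delta_j=\{t\in\C:|t|\le j+1\}$ and $C_0=\emptyset$. We construct real charts $\ti R_j$ near $C_j\times\Delta_j$, identified near $C_j\times\{i\}$ with stabilizations of $R^i_j\times\C$ for $i=0,1$.

Given $\ti R_j$, stabilize it and the two charts $R^i_{j+1}\times\C$ to a common $N$. They are then identified near $C_j\times\{i\}$, using the isomorphisms in $\cR^i$. Their embeddings combine to an injective map on
\[
(C_j\times\Delta_j)\cup(C_{j+1}\times\{0\})\cup(C_{j+1}\times\{1\}),
\]
as they preserve $t$, and each slice on which $t$ is constant lies in one of the three pieces. Glue the three charts, and extend by Theorem \ref{extend} to get $\ti R_{j+1}$. This proves the first part.

If $\bX/Z$ is isotropic then so is the product family, using product charts. Theorem \ref{exist} gives a derived manifold over $Z_\an\times\C$, and its pullback to $Z_\an\times[0,1]$ is the bordism. Proposition \ref{orprop} orients it.
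\end{proof}

Theorem \ref{main}(a)--(c) now follow from Theorem \ref{exist} and Propositions \ref{zeros}(a), \ref{orprop} and \ref{bord}.

\begin{rem}
\label{compare}
Let $Z$ be a point and $X_\an$ be compact. Then the derived manifold of \cite[Th.~3.16]{BoJo} is one of ours. Indeed, being compact, it is equivalent to the zero locus of a model $(W,G,\sigma)$ with $W$ open in $\R^N$, by \cite[Ths.~4.29, 4.34]{Joyc2}. It is glued from quotients $(U_J,E_J/E_J^-,s_J^+)$ of open subsets of complex charts, and the map from each of these to $(W,G,\sigma)$ is locally given by a morphism of models \cite[\S4.2]{Joyc1}. Composing with the quotient maps gives morphisms as in Definition \ref{real}(i). They induce the same $f,\kappa$ on overlaps, as the coordinate changes in \cite{BoJo} descend from morphisms of complex charts, and 2-isomorphic morphisms agree on $C^\infty$-schemes and on obstruction spaces. Finally, Definition \ref{real}(ii) is the condition imposed on $E_J^-$ in \cite[Def.~3.6]{BoJo}.
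\end{rem}

\subsection{Families which are not isotropic}
\label{s35}

For general $Z$ the proof of Proposition \ref{zeros}(a) fails, as we control only the derivative of $q$ along the fibres. This is the phenomenon found by Park \cite{Park}. The next example shows that no construction can then have all the properties in Theorem \ref{exist} and Proposition \ref{orprop}.

\begin{ex}
\label{counter}
Let $Z=\Spec\C[a^{\pm1},b]$, and let $\bX=\{b=0\}$, presented by one generator $y$ in degree $-1$ with differential $b$. The form $a\,\ddr y\,\ddr y$ is $-2$-shifted symplectic relative to $Z$, with $n=-1$ and all $T_x=0$. There is no orientation, as $a$ has no square root on $X$.

Suppose $\bY\to Z_\an$ is a derived manifold of virtual dimension $n+2k=3$, with underlying map $X_\an\to Z_\an$, whose fibres have zero tangent spaces, as those of Theorem \ref{main}(a) do. Then $\bY\to Z_\an$ is an embedding. By \cite[Th.~4.34]{Joyc2}, an embedded d-manifold is the zero locus of a section $\sigma$ of a bundle $G$ on an open neighbourhood of its image. Here $G$ has rank $4-3=1$. The circle $\{|a|=1,\,b=0\}$ can be pushed to $b=\epsilon$, where $\sigma$ trivializes $G$. So $G|_{X_\an}$ is trivial, and $\bY$ is orientable.
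\end{ex}

We therefore remove the extra zeros by hand.

\begin{dfn}
\label{cut}
A {\it cutting function\/} on a real chart is a smooth $h:W\to[0,\infty)$ with $h^{-1}(0)=S$. We give stabilizations the function $h+|\xi|^2$, and require isomorphisms to preserve $h$. Cutting functions exist near each point of $S$, for example $|\ti s|^2$ in a box, and they can be patched by partitions of unity. So Theorem \ref{extend} holds for real charts with cutting functions, and hence so do the existence of real structures and the first part of Proposition \ref{bord}.

Given a real structure with cutting functions, replace each $R_j$ by the model
\begin{equation}
\label{nat}
\bigl(W_j\times\R,\ G_j\oplus\R,\ (\sigma_j,\,u^2+h_j)\bigr),
\end{equation}
where $u$ is the coordinate on $\R$. Its zeros all lie in $X_\an\times\{0\}$. The inclusions at $\xi=0$ are still coordinate changes, as $u^2+h_j$ has zero derivative at its zeros. So Theorem \ref{joyce} makes $X_\an$ into a derived manifold over $Z_\an$ of virtual dimension $n+2k$. Orientations of $G_j\oplus\R$ are the same as orientations of $G_j$. Thus the orientation correspondence of Proposition \ref{orprop} and the bordisms of Proposition \ref{bord} carry over, with the same proofs and no isotropy assumption.

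For a general family we define $\bX_\dm$ by Theorem \ref{exist} on the isotropic connected components of $X$, and by \eqref{nat} on the others.
\end{dfn}

This proves the first paragraph of Theorem \ref{main}(d), even for the families of \cite[Def.~3.20]{BoJo}, whose forms are assumed closed only on each fibre. The second paragraph follows from Theorem \ref{exist} and the next result, proved in \S\ref{s53}. We claim nothing about the fibres of a family which is neither isotropic nor closed relative to $Z$.

\begin{thm}
\label{fibres}
Suppose $\omega^0$ extends to a closed relative $2$-form $\omega^*$.
\begin{itemize}
\item[\bf(a)] If\/ $\omega^*$ is locally exact in the completed relative de Rham complex, then $\bX/Z$ is isotropic.
\item[\bf(b)] In any case, the fibre of\/ $\bX_\dm$ over $z$ is joined to the derived manifold of a real structure on $\bX^z$ by a bordism with topological space $X^z_\an\times[0,1],$ compatibly with orientations.
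\end{itemize}
\end{thm}

Compact, oriented derived manifolds have virtual classes which are invariant under bordism \cite[\S4.10]{Joyc1}. So Corollary \ref{cor} follows from Theorem \ref{main} and Remark \ref{compare}, pulling $\bpi_\dm$ back along a path in $Z_\an$ for the last part.

\section{Proof of Theorem \ref{extend}}
\label{s4}

\subsection{Extending the embedding}
\label{s41}

Let $f_0:S_0\to\R^{N_0}_Z$ be the embedding in $R$. Cover $C'\setminus S_0$ by open sets $S_1,\ldots,S_m$ disjoint from $C$, with embeddings $f_i$ given by local coordinates on complex charts. Choose a subordinate partition of unity $\chi_0,\ldots,\chi_m$ in $C^\infty_X$ near $C'$, and put
\[
f=(\chi_0f_0,\ \chi_1,\ \chi_1f_1,\ \ldots,\ \chi_m,\ \chi_mf_m).
\]
Each $\chi_i$, including $\chi_0=1-\chi_1-\cdots-\chi_m$, is a smooth function of $f$. So is $f_i$ where $\chi_i\ne0$. Hence $f$ is an embedding $S\to\R^N_Z$ on a neighbourhood $S$ of $C'$. Near $C$ we have $f=(f_0,0)$. So after stabilizing $R$, we may suppose its embedding is $f$.

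\subsection{Extending the bundle}
\label{s42}

Write $C'$ as a finite union of compact sets, each lying in a box for $f$. By induction, it is enough to extend $R$ from $C$ to $C\cup D$, for $D$ a compact subset of $S\cap U$ and $(U,\ti E,\ti s)$ a box. By Proposition \ref{quot}, near $C\cap D$ the chart $R$ is isomorphic to $\ti E/P$ for a negative subbundle $P$. We will find a negative subbundle $P'$ near $D$ which equals $P$ near $C\cap D$. Gluing $R$ to $\ti E/P'$ then finishes the proof.

Compute $\rd s$ using the trivialization of $E$, choose a metric on $T^*_{V/Z}$, and define real quadratic forms on $\ti E=E\oplus L$ by
\[
b(e,l)=|Q(\rd s,e)|^2,\qquad B_\lambda=B-\lambda b\quad\text{for }\lambda\ge0.
\]
At $y\in S\cap U$ the form $b$ is semidefinite with kernel $\ti K_y$. This has three consequences.
\begin{itemize}
\item[(i)] {\it A rank\/ $r$ subbundle on which\/ $B_\lambda$ is negative definite is negative.} This is because $B_\lambda=B$ on $\ti K_y$.
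\item[(ii)] {\it For large $\lambda,$ the form $B_\lambda$ is negative definite on $P$ near $C\cap D$.} A unit vector in $P|_{C\cap D}$ either has $b>0$, or lies in $\ti K_y$ and has $B<0$. So the increasing open sets $\{B_\lambda<0\}$ cover the unit sphere bundle of $P|_{C\cap D}$, which is compact.
\item[(iii)] {\it For all\/ $\lambda$ and\/ $y\in S\cap U,$ the form $B_\lambda$ has signature $(r,r)$ on $E_y$.} Let $e$ lie in its radical. Pairing $e$ with $I_y^\perp$ gives $e\in I_y\subseteq I_y^\perp$. So $e$ is in the kernel of $b$, hence in the radical of $\Re Q$, and $e=0$. Thus $B_\lambda$ is nondegenerate on $E_y$ for all $\lambda$, and has the signature of $\Re Q$.
\end{itemize}

Fix $\lambda$ as in (ii). By (iii), near $D$ there is a $B_\lambda$-orthogonal splitting $E=E^+\oplus E^-$ into positive and negative definite subbundles of rank $r$. As $B_\lambda\ge0$ on $E^+\oplus L$, on a neighbourhood $U'$ of $C\cap D$ where (ii) holds, $P$ is the graph of a bundle map $a:E^-\to E^+\oplus L$. Choose a smooth $\chi:U\to[0,1]$, compactly supported in $U'$ and equal to $1$ near $C\cap D$. Let $P'$ be the graph of $\chi a$. Outside $U'$ we have $P'=E^-$. Over $U'$, for $0\ne e\in E^-$,
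\[
B_\lambda(e+\chi ae)=B_\lambda(e)+\chi^2B_\lambda(ae)\le B_\lambda(e+ae)<0.
\]
So $P'$ is negative by (i), and Theorem \ref{extend} is proved.

\section{Proofs of the remaining results}
\label{s5}

\subsection{Proof of Lemma \ref{charts}}
\label{s51}

We shrink affine neighbourhoods of $x$ without comment. On an affine scheme, morphisms in the derived category out of a bounded above complex of vector bundles are chain maps up to homotopy.

(a) Embed a neighbourhood $X'$ of $x$ in $Z\times\bA^m$. Among its equations, take a maximal set whose derivatives along the fibre are independent at $x$. These cut out a smooth $Z$-scheme $V\supseteq X'$ with $T_{V/Z}|_x=T_x$. Represent $\bE$ by a complex of trivial bundles whose differentials vanish at $x$. By duality it lies in degrees $[-2,0]$.

Choose a chain map $\bE\to[\cI/\cI^2\to\Omega_{V/Z}|_{X'}]$ representing the natural map. In degree $0$ it is invertible at $x$, so near $x$, and we may take it to be the identity. As it is bijective on $H^0$ and surjective on $H^{-1}$, it is then surjective in degree $-1$. Lift this component to $s:E^*\to\cI$, with $E$ a trivial bundle on $V$. By Nakayama's lemma $s$ generates $\cI$ near $x$. So $(V,E,s)$ is a complex chart.

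Represent $\omega^0|_{X'}$ by a cocycle in $(\Lambda^2\bE)^{-2}={\rm Sym}^2E^*|_{X'}\oplus(\bE^0\otimes\bE^{-2})$. The resulting chain map $\bE^\vee\to\bE[-2]$ is a quasi-isomorphism of complexes whose differentials vanish at $x$, so it is an isomorphism near $x$. Extend the first component of the cocycle to a form $Q$ on $E$ over $V$, and use the second to identify $\bE^{-2}$ with $T_{V/Z}|_{X'}$. This gives \eqref{selfdual}.

Since $(s,\id)$ is a chain map, the composition $\bE^{-2}\to E^*|_{X'}\to\cI/\cI^2$ is zero. That is, $Q(\rd s,s)\in\cI^2\Omega_{V/Z}$. Hence $\rd q=2Q(\rd s,s)+(\rd Q)(s,s)$ lies in $\cI^2\Omega_{V/Z}$.

(b) Call the charts $(V,E,s)$ and $(V',E',s')$. Choose an \'etale map $V'\to Z\times\bA^m$ near $x$, and extend its restriction to $X$ to a map $V\to Z\times\bA^m$. Replace $V$ by a neighbourhood of $x$ in $V\times_{Z\times\bA^m}V'$, which does not change its analytic germ. We then have $\phi:V\to V'$ extending the identity of $X$, and pullback by $\phi$ represents the identity of $\tau_{\ge-1}\bL_{X/Z}$.

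Represent the identity of $\bE$ by a chain map $g$ from the second complex to the first. Then $(s,\id)\circ g$ and $\phi^*\circ(s',\id)$ differ by a homotopy $\Omega_{V'/Z}|_X\to\cI/\cI^2$. Lift this to a map $\Omega_{V'/Z}|_X\to E^*|_X$, and change $g$ by the lifted homotopy, so that the two chain maps are equal. Transpose the degree $-1$ part of $g$ and extend it over $V$. We get $\hat\phi:E\to\phi^*E'$, inducing the identity on each $O_y$, with $\hat\phi(s)-\phi^*s'\in\cI^2\phi^*E'$. This error equals $\epsilon(s)$ for some $\epsilon:E\to\phi^*E'$ with entries in $\cI$. Then $(\phi,\hat\phi-\epsilon)$ is the morphism we want.

\subsection{Proof of Proposition \ref{orprop}}
\label{s52}

Take a box at $x$, and write $G=\ti E/P$. As in \S\ref{s33}, $B$ is negative definite on $P$ near $x$. Orient $L$ using $\R^N=T_{V/Z}\oplus L$, and fix an orientation of $\bX/Z$ near $x$. For $y\in S$ near $x$, split $E_y=O_y\oplus(I_y\oplus I')$ as in $(*)$ of \S\ref{s23}, and consider two lists of vectors in $\ti E_y$:
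\begin{itemize}
\item[(1)] an oriented orthonormal basis of $E_y$, then an oriented basis of $L$;
\item[(2)] an oriented orthonormal basis of $O_y$, then an oriented real basis of $I_y$, then an oriented basis of $L$.
\end{itemize}
Each spans a real subspace of codimension $r$ on which $B\ge0$. So each projects to a basis of $\ti E_y/P''$, for every $r$-plane $P''$ on which $B$ is negative definite. These planes form a connected set, as they are graphs which can be scaled to zero as in \S\ref{s42}. If $P''$ is the sum of a plane in $O_y$ and a plane in $I_y\oplus I'$, the two bases have the same orientation by $(*)$. Hence they do for $P''=P_y$. But (2) gives the orientation \eqref{orient} of $G_y$, and (1) can be chosen continuously in $y$. So \eqref{orient} is continuous.

The rule \eqref{orient} is preserved by isomorphisms, by restriction to fibres, and by stabilization, which appends the same $\R^p$ to $W$, $G$ and $\Im\rd\sigma$. As each $W_j\subseteq\R^{N_j}_Z$ is oriented, the rest follows from Theorem \ref{joyce}.

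\subsection{Proof of Theorem \ref{fibres}}
\label{s53}

We first show that $q$ is, to leading order, a formal function on $Z$. This is the underlying function of Park \cite{Park}, which we construct directly.

Locally $\bX$ is the spectrum of a cdga $(A,\delta)$ which is free over $\cO(Z)$ on finitely many generators in each degree $\le0$. Let $(V',E',s')$ be its complex chart, with ideal $\cI\subset A^0$. The relative de Rham algebra of $A$, with total differential $D=\delta+\ddr$, is freely generated over $\Omega^*_{V'/Z}$ by the generators $y$ of negative degree and the elements $Dy$. Setting these to zero gives a map of differential graded algebras $\Theta$ to $\Omega^*_{V'/Z}$. It is natural in $A$, as its kernel is the differential ideal generated by $A^{<0}$.

We have $\Theta(\ddr y)=-\delta y\in\cI$ if $y$ has degree $-1$, and $\Theta(\ddr y)=0$ if $y$ has lower degree. So $\Theta$ takes $p$-forms of total degree $i$ into $\cI^{p-i}\Omega^i_{V'/Z}$, and extends to completions. Now $\omega^*=\omega^0+\omega^1+\cdots$ is a cocycle of total degree $0$, in which $\omega^m$ is an $(m+2)$-form. So $\mu=\Theta(\omega^*)$ lies in the $\cI$-adic completion of $A^0$, depends only on the cohomology class of $\omega^*$, and satisfies
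\begin{equation}
\label{mu}
\rd\mu=0,\qquad\mu\equiv Q'(s',s')\mod\cI^3.
\end{equation}
Here $Q'$ is the $\ddr y\,\ddr y$ part of $\omega^0$. It induces $Q_x$ on each $O_x$, up to a constant fixed by conventions, which we absorb into $\mu$ and $Q'$.

As $\rd\mu=0$, the Taylor series of $\mu$ at $x\in X^z_\an$ is an element $\mu_x$ of the maximal ideal of $\hat\cO_{Z,z}$. It does not depend on $A$, since $\Theta$ is natural, and inclusions of affine open sets are represented by maps of these cofibrant cdgas. If $\mu_x=0$ then $Q'(s',s')\in\cI^3$ near $x$, by \eqref{mu} and faithful flatness of completion. So $\bX/Z$ is isotropic at $x$, by \eqref{qq}. This proves (a).

The completion of a smooth affine variety along a connected closed subscheme has a regular ring of functions with no nontrivial idempotents, which is therefore a domain. So a formal function on it with zero Taylor series at one point is zero. Applying this to $\mu$ shows that the condition $\mu_x=0$ is locally constant on $X$. Applying it along $X^z$, to each coefficient of $\mu-\mu_x$ as a power series in coordinates on $Z$ at $z$, shows that $\mu_x$ is locally constant on $X^z$.

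Now let $Y$ be a connected component of $X^z_\an$. If it lies in an isotropic component of $X$, then (b) holds over $Y$ by Theorem \ref{exist}. Otherwise, $\mu_x$ is nonzero and independent of $x\in Y$. Choose a holomorphic arc $\gamma$ in $Z_\an$ with $\gamma(0)=z$ and $\mu_x(\gamma(t))=t^a+\cdots$, where $a\ge1$. Over this arc, \eqref{mu} says that $Q'(s',s')-t^a$ lies in the ideal $(t^{a+1})+\cI^3$, formally at $x$ and hence analytically. By \eqref{qq}, in a minimal chart at any $x\in Y$ we have
\[
q=t^a+O(t^{a+1})+o(|s|^2)\quad\text{over }\gamma(t).
\]
In a real chart, write $\sigma_t(w)=\sigma(\gamma(t),w)$ and $h_0(w)=h(z,w)$ for $w\in\R^N$. Comparing with \eqref{ineq}, we see that for $t$ real and $(w,t)$ near $Y\times\{0\}$,
\begin{equation}
\label{arc}
t\ge0\ \text{ and }\ \sigma_t(w)=0\quad\Longrightarrow\quad t=0\ \text{ and }\ w\in Y.
\end{equation}
This is a relative of Kiem and Park's vanishing theorem for non-isotropic cosections \cite{KiPa}.

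Choose smooth $\alpha,\beta:\R\to[0,1]$ with $\alpha(0)=\beta(0)=0$ and $\beta(1)=1$, such that $\alpha=1$ wherever $\beta\ne0$. Near $Y\times\{0\}\times\R$, define a section of the pullback of $G\oplus\R$ by
\[
(w,u,\rho)\longmapsto\Bigl(\sigma_{\alpha(\rho)u^2}(w),\ \bigl(1-\beta(\rho)\bigr)\bigl(u^2+h_0(w)\bigr)+\beta(\rho)u\Bigr).
\]
It vanishes exactly when $w\in Y$ and $u=0$. This follows from the second component where $\beta=0$, and from the first component and \eqref{arc} where $\beta\ne0$.

Do this for each chart $R_j$. The inclusions at $\xi=0$ are again coordinate changes. So Theorem \ref{joyce} gives a derived manifold over $\R$ with topological space $Y\times\R$, and orientations of the $G_j$ orient it. Its fibre at $\rho=0$ is the fibre of \eqref{nat} over $z$. Its fibre at $\rho=1$ is cut out by $(\sigma_{u^2},u)$, and inclusion at $u=0$ is an orientation-preserving coordinate change to this from the model cut out by $\sigma_0$. The sections $\sigma_0$ form a real structure on $\bX^z$. Restricting to $\rho\in[0,1]$, and taking the union over all $Y$, proves (b).

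\end{document}
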